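\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}

\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Surfaces in very general hypersurfaces]{An elementary Chern class bound for surfaces in very general hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the restrictions found by Beheshti and Riedl on rational surfaces in a very general hypersurface $X\subset\PP^n$ of degree $d$. The proof improves their bounds and applies to all smooth projective surfaces. We show that no member of a fixed $k$-dimensional family of surfaces has a generically finite morphism to $X$ once $4d\geq 3n+k+7$. We also show that every surface with a generically finite morphism to $X$ satisfies $H\cdot K>(d-\frac{3n}{4}-4)H^2$, where $H$ is the hyperplane class and $K$ the canonical class. Both results come from one inequality for the second Chern character, which follows from the Hodge index theorem.
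\end{abstract}

\maketitle

\section{Introduction}

A smooth complex hypersurface of degree $d\leq n$ in $\PP^n$ is rationally connected, so it has rational curves in abundance. Rational surfaces are much harder to find. A unirational hypersurface would have one through a general point, and Koll\'ar suggested using this as an obstruction to unirationality. This leads to the following question.

\begin{question}\label{q-surfaces}
Which rational surfaces have a generically finite morphism to a very general hypersurface in $\PP^n$ of degree close to $n$?
\end{question}

Beheshti and Starr \cite{BS} showed that, for $d=n$, del Pezzo surfaces do not sweep out the hypersurface. Surfaces ruled by rational curves of low degree are treated in \cite{Beheshti, BRpos}. Riedl and Yang \cite[Corollary 3.10]{RY} exclude finite maps from the members of a fixed family when $d$ is sufficiently large. Our subject is the theorem of Beheshti and Riedl \cite[Theorem 1.2]{BR}, which has two parts. The first excludes the members of a fixed $k$-dimensional family of rational surfaces when
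\[ n\geq d>\tfrac{2-\sqrt2}{2}(3n+k+1)+2. \]
The second excludes rational surfaces with $H\cdot K\leq\alpha H^2$ when $d\geq\lambda n$ and $n$ is large, for fixed $\alpha>0$ and $\frac32(2-\sqrt2)<\lambda<1$. Here $H$ is the pullback of the hyperplane class and $K$ is the canonical class of the surface.

Their proof, the only one we know of, first shows that the surfaces in question do not sweep out the hypersurface. This step uses Kawamata--Viehweg vanishing, Reider's theorem, reduction modulo $p$, Frobenius pullbacks and a vanishing theorem in characteristic $p$. A codimension theorem of Coskun and Riedl \cite{CRclustered} is then needed to conclude that the surfaces do not occur at all. We give a direct proof, using none of these tools, of the following stronger statement.

\begin{theorem}\label{thm-main}
Let $n\geq3$, and let $X\subset\PP^n_{\CC}$ be a hypersurface of degree $d$.
\begin{enumerate}
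\item (cf.\ Theorem \ref{thm-family} and Corollary \ref{cor-hirzebruch}) Fix a $k$-dimensional family of smooth projective surfaces. If $d\geq\frac{3n+k+7}{4}$ and $X$ is very general, then no member of the family has a generically finite morphism to $X$. In particular, for $d\geq\frac{3n+7}{4}$ this applies to all Hirzebruch surfaces, and the space of smooth embedded rational curves on $X$ contains no complete rational curve.
\item (cf.\ Theorem \ref{thm-canonical} and Corollary \ref{cor-alpha}) If $X$ is very general, then every generically finite morphism from a smooth projective surface to $X$ satisfies
\[ H\cdot K>\Big(d-\frac{3n}{4}-4\Big)H^2. \]
In particular, given $\alpha>0$ and $\lambda>\frac34$, there is no such morphism with $H\cdot K\leq\alpha H^2$ when $d\geq\lambda n$ and $n$ is large.
\end{enumerate}
\end{theorem}

Since $\frac{2-\sqrt2}{2}>\frac14$, this contains both parts of \cite[Theorem 1.2]{BR}.

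The guiding idea is due to Beheshti and Riedl: the class $\ch_2(T_X)$ is very negative, whereas the tangent and normal sheaves along a surface that deforms with $X$ have some positivity. They compare the two through Euler characteristics. The positivity comes from the kernel bundles $M_d$, in the manner of Ein \cite{Ein}, Voisin \cite{Voisin} and Pacienza \cite{Pacienza}. We also borrow the device of generating a normal sheaf by one copy of $M_1$ at a time, used by Clemens and Ran \cite{Clemens, CRan}, and that of bounding the degrees of rank one quotients of $M_1$, used on curves by Coskun and Riedl \cite{CRquintic}. For Chern class bounds on globally generated coherent sheaves on projective space, see Dellaca \cite{Dellaca}.

What we add is to replace $M_1$ by the rank two bundles attached to projections of the surface onto $\PP^2$. The sheaves of interest then break into pieces of four explicit types, and the Hodge index theorem bounds $\ch_2$ of each piece. Generic global generation is never required, so it does not matter whether the surfaces sweep out $X$. In Section \ref{sec-surfaces} we prove this bound and apply it to the normal sheaf, which gives part (2). In Section \ref{sec-family} we apply it to the restricted tangent bundle, which gives part (1).

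\section{Surfaces in a very general hypersurface}\label{sec-surfaces}

We work over $\CC$ and assume $n\geq3$. Surfaces are smooth, projective and connected. A $k$-dimensional family of surfaces is a smooth projective morphism $\cS\to B$ whose fibers are surfaces, where $B$ is quasi-projective of dimension $k$. Generically finite means generically finite onto the image. Put $V_d=H^0(\OO_{\PP^n}(d))$. If $F\in V_d$ defines a smooth hypersurface $X$ and $f:S\to X$ is generically finite, then $H$ is globally generated, $H^2>0$, and there is an exact sequence
\begin{equation}\label{eq-tangent}
0\to f^*T_X\to f^*T_{\PP^n}\xrightarrow{\ dF\ }\OO_S(dH)\to0
\end{equation}
with $T_S\subset f^*T_X$.

The generality of $X$ enters only through the following standard fact, which says that $f$ follows every first order deformation of $X$ (compare \cite{Ein, Voisin}).

\begin{proposition}\label{prop-deform}
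Fix a $k$-dimensional family of surfaces $\cS\to B$, and let $X=\{F=0\}$ be very general. Then for every fiber $S$ and every generically finite $f:S\to X$:
\begin{itemize}
\item[(a)] for all $G\in V_d$, the section $f^*G$ lifts through $dF$ to a global section of $f^*T_{\PP^n}/T_S$;
\item[(b)] for all $G$ in a subspace of $V_d$ of codimension at most $k$, it lifts to a global section of $f^*T_{\PP^n}$.
\end{itemize}
\end{proposition}

\begin{proof}
After stratifying $B$, we may assume it is smooth. The triples $(b,f,F)$ with $f:\cS_b\to\PP^n$ and $f^*F=0$ are parametrized by a relative Hom scheme, which is a countable union of schemes of finite type \cite[Section I.1]{Kollar}. By generic smoothness and Noetherian induction, we can partition it into countably many smooth varieties $Y$ such that each projection $Y\to V_d$ is either smooth or not dominant. A very general $F$ avoids the images of those that are not dominant. Every triple $y=(b,f,F)$ then lies on some $Y$ for which $T_yY\to V_d$ is surjective.

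A vector in $T_yY$ over $-G$ gives a first order deformation $f_\epsilon:S_\epsilon\to\PP^n$ with $f_\epsilon^*(F-\epsilon G)=0$. Trivialize $S_\epsilon$ over an affine cover of $S$. Then $f_\epsilon$ is given by local sections $\sigma_i$ of $f^*T_{\PP^n}$ with $dF(\sigma_i)=f^*G$. On overlaps the $\sigma_i$ differ by sections of $T_S$, which proves (a). If the vector lies in the kernel of $T_yY\to T_bB$, then $S_\epsilon$ is globally trivial and we get a global section of $f^*T_{\PP^n}$. This kernel has codimension at most $k$, hence so does its image in $V_d$. This proves (b).
\end{proof}

For the next three statements, $f:S\to\PP^n$ is any generically finite morphism from a surface. Let
\[ M_d=\ker\big(V_d\otimes\OO_S\to\OO_S(dH)\big), \]
so that $M_1=f^*\Omega_{\PP^n}(H)$. By a \emph{net} we mean a three-dimensional subspace $W\subset V_1$ with no common zero on $S$. A net defines a morphism $S\to\PP^2$ of degree $H^2$ and a rank two bundle
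\[ M_W=\ker\big(W\otimes\OO_S\to\OO_S(H)\big). \]
Since $\det M_W=\OO_S(-H)$, the bundle $M_W(H)\cong M_W^\vee$ is globally generated.

\begin{lemma}\label{lem-nets}
\leavevmode
\begin{itemize}
\item[(a)] For $d\geq1$, the bundle $M_d$ is a quotient of a finite direct sum of bundles $M_W$.
\item[(b)] If there is a nonzero map $\OO_S(-D)\to M_W$, then $D\cdot H\geq H^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Multiplication by $A\in V_{d-1}$ maps $M_W$ to $M_d$. The fiber of $M_d$ at $s$ consists of the forms vanishing at $f(s)$. It is spanned by products $A\ell$, where $\ell$ is a linear form that vanishes at $f(s)$ but not on all of $f(S)$. Together with two general linear forms, such an $\ell$ spans a net. So the maps $M_W\to M_d$ are jointly surjective, and finitely many of them suffice.

(b) In a basis $\ell_0,\ell_1,\ell_2$ of $W$, the map is a nontrivial relation $g_0\ell_0+g_1\ell_1+g_2\ell_2=0$ with $g_i\in H^0(\OO_S(D))$. For a general basis, $g_0\neq0$ and the locus $\ell_1=\ell_2=0$ consists of $H^2$ distinct points of $S$. At these points $\ell_0\neq0$, so $g_0$ vanishes. A general curve of the pencil $\langle\ell_1,\ell_2\rangle$ passes through all of them and has no component in common with $\{g_0=0\}$. Hence $D\cdot H\geq H^2$.
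\end{proof}

For a coherent sheaf $E$ on $S$, possibly with torsion, set
\[ \deg E=\frac{c_1(E)\cdot H}{H^2},\qquad \delta(E)=\deg E+\frac{\rk E}{2},\qquad \gamma(E)=-\frac{2\ch_2(E)}{H^2}. \]
We call $E$ \emph{admissible} if
\[ \delta(E)\geq0\qquad\text{and}\qquad\gamma(E)\leq\delta(E)^2+2\delta(E)+\rk E. \]
The functions $\rk$, $\delta$ and $\gamma$ are additive in exact sequences, and $a^2+b^2\leq(a+b)^2$ for $a,b\geq0$. So an extension of admissible sheaves is admissible.

\begin{proposition}\label{prop-admissible}
Globally generated coherent sheaves and quotients of $M_d$ are admissible.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-nets}(a), such a sheaf is a quotient of a finite direct sum of bundles $\OO_S$ and $M_W$. Adding the summands one at a time filters it by pieces that are quotients of a single $\OO_S$ or $M_W$. Each piece is globally generated after twisting by $H$, so the torsion pieces can be filtered further by torsion quotients of $\OO_S(-H)$. It is therefore enough to treat the sheaves
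\[ \OO_S,\qquad M_W,\qquad M_W/L,\qquad \OO_S(-H)/L, \]
where $L$ is a subsheaf of rank one.

Write $L=I_Z(-D)$ with $Z$ finite, and put $x=D\cdot H/H^2$. The inclusion of $L$ extends to $L^{\vee\vee}=\OO_S(-D)$. Thus $x\geq1$, by Lemma \ref{lem-nets}(b) when $L\subset M_W$, and because $D-H$ is effective when $L\subset\OO_S(-H)$. The Hodge index theorem gives
\[ 2\ch_2(L)=D^2-2\operatorname{length}Z\leq x^2H^2. \]
Using $\ch(M_W)=3-e^H$ and $\ch(\OO_S(-H))=e^{-H}$, we obtain the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c|c}
 & \rk & \delta & \gamma & \delta^2+2\delta+\rk\\ \hline
\OO_S & 1 & \frac12 & 0 & \frac94\\
M_W & 2 & 0 & 1 & 2\\
M_W/L & 1 & x-\frac12 & \leq x^2+1 & x^2+x+\frac14\\
\OO_S(-H)/L & 0 & x-1 & \leq x^2-1 & x^2-1
\end{array}
\]
Since $x\geq1$, all four sheaves are admissible.
\end{proof}

\begin{corollary}\label{cor-kernel}
Let $Q$ be a globally generated coherent sheaf and $\phi:Q\to\OO_S(dH)$ a map. If $f^*G$ lifts to a global section of $Q$ for every $G\in V_d$, then $\ker\phi$ is admissible.
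\end{corollary}

\begin{proof}
Lifting a basis of $V_d$ gives a map $V_d\otimes\OO_S\to Q$ whose composition with $\phi$ is the evaluation map. It restricts to a map $M_d\to\ker\phi$, and by the snake lemma the two maps have the same cokernel. So $\ker\phi$ is an extension of a quotient of $Q$ by a quotient of $M_d$. Both are admissible by Proposition \ref{prop-admissible}.
\end{proof}

We now return to a morphism $f:S\to X$. The Euler sequence and \eqref{eq-tangent} give $\ch(f^*T_X)=(n+1)e^H-1-e^{dH}$, that is,
\begin{equation}\label{eq-chern}
\rk f^*T_X=n-1,\qquad \deg f^*T_X=n+1-d,\qquad \gamma(f^*T_X)=d^2-n-1.
\end{equation}

\begin{theorem}\label{thm-canonical}
Let $X\subset\PP^n$ be a very general hypersurface of degree $d$. For every surface $S$ and every generically finite $f:S\to X$, the ratio $\kappa=H\cdot K/H^2$ satisfies
\[ 4d<3n+4\kappa+15. \]
In particular, $\kappa>d-\frac{3n}{4}-4$.
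\end{theorem}

\begin{proof}
Hilbert schemes provide countably many families containing all surfaces, so we may assume that Proposition \ref{prop-deform}(a) holds for every $S$ and $f$. We split $f^*T_X$ into a tangent part and a normal part, and bound $\gamma$ on each.

Let $P$ be the image of $M_1=f^*\Omega_{\PP^n}(H)\to\Omega_S(H)$, and put $p=\delta(P)$. The sheaf $P$ has rank two and is admissible by Proposition \ref{prop-admissible}. Hence
\[ 0\leq p\leq\delta(\Omega_S(H))=\kappa+3. \]
Let $T=P^\vee(H)$, a rank two bundle of degree $3-p$. Since $P^{\vee\vee}/P$ has finite length, $\gamma(P^\vee)=\gamma(P^{\vee\vee})\leq\gamma(P)\leq p^2+2p+2$. Twisting by $H$, and using $\deg P=p-1$, we get
\begin{equation}\label{eq-T}
\gamma(T)=\gamma(P^\vee)+2\deg P-2\leq(p+2)^2-6.
\end{equation}

Dualizing $f^*\Omega_{\PP^n}\twoheadrightarrow P(-H)\hookrightarrow\Omega_S$ gives $T_S\subset T\subset f^*T_{\PP^n}$. As $T/T_S$ is torsion, $dF$ vanishes on $T$. By Proposition \ref{prop-deform}(a), Corollary \ref{cor-kernel} applies to $Q=f^*T_{\PP^n}/T$ and $\phi=dF$. So $N=f^*T_X/T$, which has rank $n-3$, is admissible. With $u=\delta(N)+1$, this says
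\begin{equation}\label{eq-N}
u\geq1,\qquad\gamma(N)\leq u^2+n-4.
\end{equation}

By \eqref{eq-chern}, $\deg N=n-2-d+p$. Therefore $u+(p+2)=m-d$, where $m=\frac{3n-1}{2}+2p$. Adding \eqref{eq-T} and \eqref{eq-N}, and using $\gamma(T)+\gamma(N)=d^2-n-1$, we find
\[ d^2\leq u^2+(p+2)^2+2n-9<(m-d)^2+2m. \]
Expanding and dividing by $m>0$ gives $2d<m+2$. Hence $4d<3n+4p+3\leq3n+4\kappa+15$.
\end{proof}

\begin{corollary}\label{cor-alpha}
Let $\alpha>0$ and $\lambda>\frac34$. If $n\geq(\alpha+4)/(\lambda-\frac34)$ and $d\geq\lambda n$, then there is no generically finite morphism with $H\cdot K\leq\alpha H^2$ from a surface to a very general hypersurface of degree $d$ in $\PP^n$.
\end{corollary}

\begin{proof}
Theorem \ref{thm-canonical} gives $\kappa>(\lambda-\frac34)n-4\geq\alpha$.
\end{proof}

\begin{remark}
The ratio $H\cdot K/H^2$ is unbounded on rational surfaces; examples are given in \cite[Section 2]{BR}. So Theorem \ref{thm-canonical} does not exclude all rational surfaces, and it does not decide whether $X$ is unirational.
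\end{remark}

\section{Morphisms from a fixed family of surfaces}\label{sec-family}

When $S$ moves in a fixed family, we can work with $f^*T_X$ itself, at the cost of one trivial summand for each parameter.

\begin{theorem}\label{thm-family}
Fix a $k$-dimensional family of surfaces, and let $X\subset\PP^n$ be a very general hypersurface of degree $d$. If some member $S$ of the family has a generically finite morphism $f:S\to X$, then
\[ 4d<3n+k+7. \]
\end{theorem}

\begin{proof}
Choose $G_1,\dots,G_k$ spanning $V_d$ modulo the subspace of Proposition \ref{prop-deform}(b). Corollary \ref{cor-kernel} applies to
\[ \phi=(dF,f^*G_1,\dots,f^*G_k):f^*T_{\PP^n}\oplus\OO_S^{k}\to\OO_S(dH), \]
so $E=\ker\phi$ is admissible. There is an exact sequence $0\to f^*T_X\to E\to\OO_S^k\to0$. Setting $m=\frac{3n+k+3}{2}$, we get from \eqref{eq-chern} that
\[ \rk E=n-1+k,\qquad\delta(E)+1=m-d,\qquad\gamma(E)=d^2-n-1. \]
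Admissibility now gives
\[ d^2\leq(m-d)^2+2n+k-1<(m-d)^2+2m. \]
As before, $2d<m+2$, which is the claim.
\end{proof}

\begin{corollary}\label{cor-hirzebruch}
Let $X\subset\PP^n$ be a very general hypersurface of degree $d\geq\frac{3n+7}{4}$. Then no Hirzebruch surface has a generically finite morphism to $X$. For every $e$, the locus of smooth embedded curves in $\overline{\MM}_{0,0}(X,e)$ contains no complete rational curve, and the same holds in $\overline{\MM}_{0,r}(X,e)$ for $r\geq2$.
\end{corollary}

\begin{proof}
For the first statement, apply Theorem \ref{thm-family} with $k=0$ to each of the countably many Hirzebruch surfaces.

Embeddings have no nontrivial automorphisms as stable maps, so the locus of smooth embedded curves carries a universal family. Its pullback along a morphism from $\PP^1$ is a Hirzebruch surface with a morphism to $X$. The image must be a curve, so all fibers are embedded onto the same curve of $X$. For $r=0$, this says that the morphism from $\PP^1$ is constant. For $r\geq2$ the marked points are constant as well, because the variety of $r$ distinct ordered points on $\PP^1$ is affine.
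\end{proof}

\end{document}
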